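\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Stochastic optimal transport beyond quadratic cost: $L^p$ estimates of the score and the reachable distributions of the Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the distributions to which a Langevin particle of mass $m\ge 0$, initially at rest, can be steered at finite cost $E\int_0^1|u|^pdt$, $p>2$.
They are those at finite $p$--Wasserstein distance from the initial distribution that have a density whose $p$th root belongs to $W^{\alpha,p}$.
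Here $\alpha=1-2/p$ if $m=0$ and $\alpha=(1-2/p)/3$ if $m>0$.
We also give two--sided estimates of the minimal cost, uniformly in the mass and the dimension.
Behind this is an $L^p$ version of the entropy dissipation inequality.
For every $1<p<\infty$, we show that if the drift of a Brownian particle is $p$--integrable, then so is the logarithmic gradient of its density.
In particular, every probability solution of $\frac12\triangle\rho=\dv(b\rho)$ satisfies $\|\nabla\log\rho\|_{L^p(\rho)}\le C\|b\|_{L^p(\rho)}$.
For $p\ge2$ one can take $C=\sqrt{2e}\,(p-1)$ in every dimension.
\end{abstract}

\section{Introduction}\label{sec:1}

Optimal transport measures the effort needed to turn one probability distribution into another (see e.g., \cite{Vil}).
Let $\mathcal P(\R^d)$ be the set of Borel probability measures on $\R^d$, and write $P^\xi$ for the law of a random variable $\xi$.
For $1<p<\infty$, the basic example is
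$$W_p(P_0,P_1)^p:=\inf\{E[|\xi_1-\xi_0|^p]:P^{\xi_0}=P_0,\ P^{\xi_1}=P_1\}\in[0,\infty].$$

In stochastic optimal transport (SOT), the particles are also subject to noise.
For $T>0$, let $\mathcal A_T$ be the class of processes
\begin{equation}\label{1.1}
X(t)=X(0)+\int_0^tu_X(r)dr+W(t),\quad 0\le t\le T.
\end{equation}
The filtered probability space is arbitrary, $W$ is a Brownian motion for its filtration, $X$ is adapted, and $u_X$ is progressively measurable.
Schr\"odinger's problem is to minimize $E\int_0^1|u_X|^2dt$ when the laws of $X(0)$ and $X(1)$ are given (see e.g., \cite{Leo}).

Much of what is known about that problem rests on one inequality.
If $P=\rho\,dx$ with $\rho\in W^{1,1}(\R^d)$, then $\nabla\rho/\rho$ is called the score of $P$, and we put
\begin{equation}\label{1.2}
I_p(P):=\int_{\R^d}\left|\frac{\nabla\rho}{\rho}\right|^p\rho\,dx=p^p\int_{\R^d}|\nabla\rho^{1/p}|^pdx.
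\end{equation}
For any other $P$, we put $I_p(P):=\infty$.
Let $H(P):=\int\rho\log\rho\,dx$ and $P_t:=P^{X(t)}$.
Under a moment condition on $P_0$,
\begin{equation}\label{1.3}
4H(P_T)+\int_0^TI_2(P_t)dt\le 4H(P_0)+4E\left[\int_0^T|u_X|^2dt\right]
\end{equation}
(see \cite{Fol,CCGL} and \cite{BKRS}).
Thus a drift of finite energy cannot destroy the finiteness of entropy, and it forces the score to be square integrable.
The first fact identifies the admissible targets in Schr\"odinger's problem.
The second underlies time reversal and the comparison of Schr\"odinger's problem with $W_2$ (see \cite{CCGL,CGP}).
The purpose of this paper is to find the counterparts of both facts for the cost $|u|^p$.

We next recall the SOT for the Langevin dynamics introduced by T. Mikami \cite{M25}.
We take the diffusion matrix to be the identity, as in the upper bounds of \cite{M25}.
Let $\gamma>0$ be the friction coefficient.
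The position $X$ and the momentum $Y$ of a particle of mass $m>0$ satisfy
\begin{equation}\label{1.4}
dX(t)=\frac1mY(t)dt,\qquad dY(t)=\left\{u(t)-\frac\gamma mY(t)\right\}dt+dW(t).
\end{equation}
For $m=0$, this system is replaced by
\begin{equation}\label{1.5}
\gamma\,dX(t)=u(t)dt+dW(t),\qquad Y(t)=0.
\end{equation}

\begin{definition}
For $m\ge0$, $P_0,P_1\in\mathcal P(\R^d)$, and a nonempty $B\subset\mathcal P(\R^d)$, let
$$V_p^m(B,P_0;P_1):=\inf E\left[\int_0^1|u(t)|^pdt\right].$$
The infimum is over all weak solutions of (\ref{1.4}), or of (\ref{1.5}) if $m=0$, with progressively measurable $u$ and with $P^{X(0)}=P_0$, $P^{X(1)}=P_1$, $P^{Y(0)}\in B$.
When $m=0$, we always take $B=\{\delta_0\}$.
\end{definition}

In \cite{M25}, for general cost functions and suitable $B$, it is proved that minimizers exist when the value is finite, and that values and minimizers converge as $m\to0$.
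This leaves a prior question: when is the value finite?
For $m=0$ and $p<2$, finiteness is equivalent to that of the transport problem without noise (see \cite{M24}).
For $p=2$, it is a question about entropy (see \cite{Leo}, and \cite{CCGR} for the kinetic case).
For more general costs, sufficient conditions are given in \cite{M15}.
We know of no necessary and sufficient condition for $p>2$, with or without mass.
We give one in Corollary \ref{co2.3}, as a consequence of two--sided estimates of $V^m_p$ (Theorems \ref{thm2.3}--\ref{thm2.4}).

The $L^p$ integrability of the score is also a basic question in the theory of Fokker--Planck equations.
Suppose that $P\in\mathcal P(\R^d)$ solves
\begin{equation}\label{1.6}
\tfrac12\triangle P=\dv(bP)
\end{equation}
in the sense of distributions.
V. I. Bogachev and M. R\"ockner \cite{BR} proved that $I_2(P)\le4\int|b|^2dP$.
The analogous assertion for $p=1$ is false, by a counterexample in \cite{BPS}.
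For other $p$, the estimates of $I_p(P)$ known to us need further assumptions on $b$, such as growth or differentiability conditions (see \cite{MPR} and \cite{BKRS}, Chapter 3).
We prove that $b\in L^p(P)$ alone suffices for every $1<p<\infty$, in the parabolic as well as the elliptic case (Theorem \ref{thm2.1} and Corollary \ref{co2.1}).
The difficulty is that the weight in these estimates is the unknown $P$ itself.
It may vanish or concentrate, and need not belong to a Muckenhoupt class.

For $p\ge2$, our idea is to convolve $P_t$ with a Gaussian of variance $\sigma$, to differentiate $I_p$ in $t$, and then to integrate in $\sigma$.
The derivative in $t$ involves the gradient of the smoothed drift.
Its integral in $\sigma$ is controlled by the quadratic variation of a martingale, so no derivative of the original drift is needed.
For $p<2$, we truncate the drift along each path, apply the case $p=2$, and then use the linear Calder\'on--Zygmund theory on cubes where the density is nearly constant.

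Several ingredients come from earlier work.
That the smoothed score is a martingale is familiar from the study of F\"ollmer's drift (see \cite{Fol,Leh}).
The behavior of $I_p$ under convolution is studied in \cite{Bob}.
Heat extensions and martingales are a standard route to linear $L^p$ estimates (see e.g., \cite{BM}).
The truncation is an adapted variant of the Lipschitz truncation of \cite{AF}, and the comparison with a caloric function is in the spirit of \cite{CP}.
The change of variables (\ref{3.13}), which removes the momentum, is taken from \cite{M25}.

Section \ref{sec:2} contains the statements, section \ref{sec:3} the lemmas, and section \ref{sec:4} the proofs of the main results.
The following notation is used throughout.

\medskip
$\circ$ $g_\sigma$ is the centered Gaussian density on $\R^d$ with covariance $\sigma$ times the identity.
$G$ is a random vector with density $g_1$, so that $E[|G|^p]\le C_pd^{p/2}$.

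$\circ$ $\|\cdot\|_p$ is the $L^p$ norm for Lebesgue measure or for the underlying probability.
Matrices carry the Hilbert--Schmidt norm.

$\circ$ $A\lesssim A'$ means $A\le CA'$, and $A\asymp A'$ means $A\lesssim A'\lesssim A$.
Infinite values are allowed, and the dependence of $C$ is indicated in each case.

$\circ$ $\omega_p(f;\sigma):=\int_{\R^d}\|f(\cdot+h)-f\|_p^p\,g_\sigma(h)dh$.

$\circ$ For $0<\alpha<1$, $W^{\alpha,p}(\R^d)$ is the set of $f\in L^p(\R^d)$ with $\int\|f(\cdot+h)-f\|_p^p|h|^{-d-\alpha p}dh<\infty$.

$\circ$ $K^m(\tau):=\gamma^{-1}(1-e^{-\gamma\tau/m})$ for $m>0$, and $K^0(\tau):=\gamma^{-1}$.

$\circ$ $v^m(\tau):=\int_0^\tau K^m(r)^2dr$.

$\circ$ $c_p:=\sqrt2\,(p-1)\{p/(p-1)\}^{(p-1)/2}$.
Note that $c_2=2$ and $c_p\le\sqrt{2e}\,(p-1)$.

\section{Main results}\label{sec:2}

We first state the estimates of the score (section \ref{sec:2.1}).
We then turn to the value of the SOT (section \ref{sec:2.2}), and to the reachable distributions and the zero--mass limit (section \ref{sec:2.3}).

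\subsection{$L^p$ estimates of the score}\label{sec:2.1}

The first theorem needs no assumption on the initial distribution.

\begin{theorem}\label{thm2.1}
Let $1<p<\infty$, $X\in\mathcal A_T$, and $P_t:=P^{X(t)}$. Then for $0<\delta\le T$,
\begin{equation}\label{2.1}
\int_\delta^TI_p(P_t)dt\le C\left\{E\left[\int_0^T|u_X|^pdt\right]+d^{p/2}\int_0^T\max(t,\delta)^{-p/2}dt\right\}.
\end{equation}
The constant $C$ depends only on $p$ if $p\ge2$, and only on $p$ and $d$ if $p<2$.
\end{theorem}

By the superposition principle, recalled as (F1) in section \ref{sec:3}, this applies to every probability solution of the Fokker--Planck equation whose drift belongs to $L^p(dtP_t(dx))$.

For $p>2$, the role of entropy is played by
\begin{equation}\label{2.2}
S_p(P):=\int_0^\infty I_p(P*g_\sigma)d\sigma.
\end{equation}

\begin{theorem}\label{thm2.2}
Let $p>2$, $X\in\mathcal A_T$, and $P_t:=P^{X(t)}$. Then
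\begin{equation}\label{2.3}
pS_p(P_T)+\int_0^TI_p(P_t)dt\le pS_p(P_0)+c_p^pE\left[\int_0^T|u_X|^pdt\right].
\end{equation}
\end{theorem}

By de Bruijn's identity, $S_2$ is formally $2H$ plus an infinite constant.
So (\ref{2.3}) at $p=2$ is (\ref{1.3}), with the same constants.

\begin{corollary}\label{co2.1}
Let $1<p<\infty$. Suppose that $P\in\mathcal P(\R^d)$ and $b\in L^p(P;\R^d)$ satisfy (\ref{1.6}).
Then $P$ has a density $\rho$ with $\rho^{1/p}\in W^{1,p}(\R^d)$, and
\begin{equation}\label{2.4}
\|\nabla\rho/\rho\|_{L^p(P)}\le C\|b\|_{L^p(P)}.
\end{equation}
One can take $C=c_p$ if $p\ge2$. If $p<2$, then $C$ depends only on $p$ and $d$.
\end{corollary}

\begin{remark}
(i) The exponent $p=1$ cannot be included, by \cite{BPS}.
The constant $c_2=2$ is attained when $b=\nabla\rho/(2\rho)$.\\
(ii) If $|b|\le1$, then summing (\ref{2.4}) over integers $p$ shows that $\int\exp\{|\nabla\rho|/(7\rho)\}dP$ is bounded by an absolute constant.\\
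(iii) We do not know whether the constant can be made independent of $d$ for all $p\in(1,2)$.
Variable diffusion matrices are not treated in this paper.
\end{remark}

Our next corollary concerns Nelson's problem, in which the marginals are prescribed at all times (see \cite{M21}).
For a weakly continuous flow ${\bf P}=\{P_t\}_{0\le t\le1}\subset\mathcal P(\R^d)$, let
\begin{eqnarray*}
{\bf V}_p({\bf P})&:=&\inf\left\{E\left[\int_0^1|u_X|^pdt\right]:X\in\mathcal A_1,\ P^{X(t)}=P_t,\ 0\le t\le1\right\},\\
{\bf T}_p({\bf P})&:=&\inf\left\{\int_0^1\!\!\int_{\R^d}|q|^pdP_tdt:\partial_tP_t+\dv(qP_t)=0\right\}.
\end{eqnarray*}

\begin{corollary}\label{co2.2}
If $p>2$, then with constants depending only on $p$,
$${\bf V}_p({\bf P})+S_p(P_0)\asymp{\bf T}_p({\bf P})+\int_0^1I_p(P_t)dt+S_p(P_0)+S_p(P_1).$$
If $1<p<2$, the same holds with $S_p$ replaced by $1$ and with constants depending only on $p$ and $d$.
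\end{corollary}

The right hand side does not change when $t$ is replaced by $1-t$.
Hence a flow of finite $p$--cost can also be run backward at finite $p$--cost, provided that $S_p(P_0)<\infty$ in the case $p>2$.

\subsection{Two--sided estimates of the value}\label{sec:2.2}

The cost of the SOT splits into a cost of displacement and a cost of shaping the target against the noise.
These are
\begin{eqnarray*}
T_p^m(B,P_0;P_1)&:=&\inf\left\{E\left[\left|\frac{\xi_1-\xi_0}{K^m(1)}-\zeta\right|^p\right]:P^{\xi_0}=P_0,\ P^{\xi_1}=P_1,\ P^\zeta\in B\right\},\\
S_p^m(P_1)&:=&\int_0^1K^m(\tau)^pI_p(P_1*g_{v^m(\tau)})d\tau.
\end{eqnarray*}
The first equals $\{W_p(P_0,P_1)/K^m(1)\}^p$ if $B=\{\delta_0\}$, and vanishes if $B=\mathcal P(\R^d)$.

\begin{theorem}\label{thm2.3}
Let $p>2$. Then for all $d\ge1$, $\gamma>0$, $m\ge0$, and all $B$, $P_0$, $P_1$,
\begin{equation}\label{2.5}
V_p^m(B,P_0;P_1)+d^{p/2}\asymp T_p^m(B,P_0;P_1)+S_p^m(P_1)+d^{p/2},
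\end{equation}
with constants depending only on $p$.
\end{theorem}

The second cost can be read off from the density of the target.

\begin{theorem}\label{thm2.4}
Let $p>2$ and $P\in\mathcal P(\R^d)$. If $P$ has no density, then $S_p^m(P)=\infty$.
If $P=f^pdx$ with $f\ge0$, then
\begin{equation}\label{2.6}
S_p^m(P)\asymp\int_0^1\tau^{-p/2}\omega_p(f;v^m(\tau))d\tau,
\end{equation}
with constants depending only on $p$ and $d$.
\end{theorem}

\subsection{Reachable distributions and the zero--mass limit}\label{sec:2.3}

\begin{corollary}\label{co2.3}
Let $p>2$ and
$$\alpha:=\begin{cases}1-2/p,&m=0,\\ (1-2/p)/3,&m>0.\end{cases}$$
Then $V_p^m(B,P_0;P_1)$ is finite if and only if $T_p^m(B,P_0;P_1)$ is finite and $P_1$ has a density $\rho_1$ such that
$$\rho_1^{1/p}\in W^{\alpha,p}(\R^d).$$
For $B=\{\delta_0\}$, the first condition means that $W_p(P_0,P_1)<\infty$.
\end{corollary}

The same criterion holds for any running cost that lies between $C^{-1}|u|^p-C$ and $C(|u|^p+1)$.
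It shows that a particle with any positive mass can reach strictly more distributions than a massless one.
For the additional targets, Theorems \ref{thm2.3}--\ref{thm2.4} give the order at which the value diverges as $m\to0$.

\begin{example}
Let $\gamma=1$, $0\le m\le1$, $B=\{\delta_0\}$, $P_0=\delta_0$, and let $P_1$ be uniform on the unit ball.
Then $\omega_p(f;\sigma)\asymp\sqrt\sigma$ for $\sigma\le1$, and $v^m(\tau)\asymp\tau\min(1,\tau/m)^2$, where $\tau/0:=\infty$. Hence
$$V_p^m+1\asymp\int_0^1\tau^{(1-p)/2}\min(1,\tau/m)d\tau,\quad p>2.$$
The target is reachable without mass exactly when $p<3$, and with positive mass exactly when $p<5$.
As $m\to0$, the value is of order $\log(1/m)$ if $p=3$, and of order $m^{-(p-3)/2}$ if $3<p<5$.
\end{example}

\section{Lemmas}\label{sec:3}

Besides standard stochastic calculus, we use three published results.

\medskip\noindent
(F1) (Superposition principle, \cite{Tre}, Theorem 2.5.)
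Let $\{P_t\}_{0\le t\le T}\subset\mathcal P(\R^d)$ be a weakly continuous distributional solution of $\partial_tP_t=\frac12\triangle P_t-\dv(bP_t)$, with $b\in L^1(dtP_t(dx))$.
Then there is $X\in\mathcal A_T$ with $u_X(t)=b(t,X(t))$ and $P^{X(t)}=P_t$ for all $t$.

\medskip\noindent
(F2) (Parabolic singular integrals, \cite{FR}.)
Let $J\in L^q(\R^{1+d};\R^d)$, $1<q<\infty$, have compact support, and let $w(t):=-\int_{-\infty}^t\dv(g_{t-r}*J(r))dr$.
Then $\partial_tw-\frac12\triangle w=-\dv J$ and $\nabla w\in L^q$. Moreover,
$$\|\nabla w\|_2\le C_d\|J\|_2,\qquad |\{|\nabla w|>a\}|\le C_d\|J\|_1/a,\quad a>0.$$

\noindent
(F3) (Hardy's inequalities, \cite{HLP}, Chapter IX.)
For $1<q<\infty$, the integral operator with kernel $1/\max(\tau,r)$ is bounded on $L^q(0,\infty)$.

\medskip
Let $\xi$ be a random vector with law $P$, and let $\hat W$ be an independent Brownian motion.
Then $\Xi(\sigma):=\xi+\hat W(\sigma)$ has the smooth positive density $\rho_\sigma:=P*g_\sigma$.
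Differentiating $g_\sigma$ shows that its score $s_\sigma:=\nabla\rho_\sigma/\rho_\sigma$ satisfies
\begin{equation}\label{3.1}
s_\sigma(\Xi(\sigma))=-\sigma^{-1}E[\hat W(\sigma)\,|\,\Xi(\sigma)].
\end{equation}

We begin with elementary properties of $I_p$, which are needed in all the proofs.

\begin{lemma}\label{lm3.1}
Let $1<p<\infty$ and $P\in\mathcal P(\R^d)$.\\
(i) $I_p(P*g_\sigma)$ increases to $I_p(P)$ as $\sigma\downarrow0$, and $I_p(P*g_\sigma)\le\sigma^{-p/2}E[|G|^p]$.\\
(ii) If $P=f^pdx$ with $f\ge0$, and $f_\sigma:=\rho_\sigma^{1/p}$, then
$$\|f_\sigma-f\|_p^p\le\omega_p(f;\sigma)\le p^{-p}E[|G|^p]\sigma^{p/2}I_p(P).$$
(iii) In the same case, $\sigma^{p/2}I_p(P*g_\sigma)\le C_{p,d}\,\omega_p(f;\sigma)$.
\end{lemma}

\begin{proof}
(i) We have
$$I_p(P)=\sup\left\{\int\left(p\dv\phi-(p-1)|\phi|^{p/(p-1)}\right)dP:\phi\in C_0^\infty(\R^d;\R^d)\right\}.$$
Indeed, if the supremum is finite, then $\phi\mapsto\int\dv\phi\,dP$ is bounded in the norm of $L^{p/(p-1)}(P)$.
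The distributional gradient of $P$ is then $sP$ for some $s\in L^p(P)$, so that $P$ has a density in $W^{1,1}$.
For such a density, the formula is Legendre duality.
Thus $I_p$ is a translation invariant supremum of weakly continuous linear functionals.
It is therefore lower semicontinuous and does not increase under convolution.
This gives the first assertion. The second follows from (\ref{3.1}).

(ii) Since $f_\sigma(x)$ is the norm of $f(x+\cdot)$ in $L^p(g_\sigma dh)$, the triangle inequality gives
\begin{equation}\label{3.2}
|f_\sigma(x)-f(x)|^p\le\int|f(x+h)-f(x)|^pg_\sigma(h)dh.
\end{equation}
Integrate in $x$, and use $\|f(\cdot+h)-f\|_p\le|h|\|\nabla f\|_p$ and (\ref{1.2}).

(iii) Fix $x$ and put $c:=f_\sigma(x)$. Then
$$\nabla\rho_\sigma(x)=\sigma^{-1}\int h\{f(x+h)^p-c^p\}g_\sigma(h)dh.$$
From $|a^p-c^p|\le p|a-c|(a^{p-1}+c^{p-1})$ and H\"older's inequality,
$$|\nabla\rho_\sigma(x)|^p\rho_\sigma(x)^{1-p}\le(2p/\sigma)^p\int|h|^p|f(x+h)-c|^pg_\sigma(h)dh.$$
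Replace $c$ by $f(x)$ using (\ref{3.2}), and integrate in $x$.
Since $(1+\sigma^{-p/2}|h|^p)g_\sigma(h)\lesssim g_{2\sigma}(h)$, we obtain $\sigma^{p/2}I_p(P*g_\sigma)\lesssim\omega_p(f;2\sigma)$.
Finally, $\omega_p(f;2\sigma)\le2^p\omega_p(f;\sigma)$, because $g_{2\sigma}=g_\sigma*g_\sigma$.
\end{proof}

In the next three lemmas, $p\ge2$ and $F(z):=|z|^p$. Thus $F\in C^2$, and
\begin{equation}\label{3.3}
0\le\nabla^2F(z)\le p(p-1)|z|^{p-2}\,{\rm Id}.
\end{equation}
Let $u$ be a random vector with $\beta:=\|u\|_p<\infty$, and let $\hat W$ be independent of $(\xi,u)$. Put
$$J_\sigma(y):=E[u\,g_\sigma(y-\xi)],\qquad b_\sigma:=J_\sigma/\rho_\sigma,$$
so that $b_\sigma(\Xi(\sigma))=E[u\,|\,\Xi(\sigma)]$.
For vector fields $a,a'$, define the nonnegative symmetric form
$$\langle a,a'\rangle_\sigma:=\int\sum_{i,j,k}(\partial_i\partial_kF)(s_\sigma)\,\partial_ia_j\,\partial_ka'_j\,\rho_\sigma dy,$$
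and let
$$\Phi(\sigma):=I_p(P*g_\sigma),\quad D(\sigma):=\langle s_\sigma,s_\sigma\rangle_\sigma,\quad R(\sigma):=\langle b_\sigma,s_\sigma\rangle_\sigma,\quad M(\sigma):=\langle b_\sigma,b_\sigma\rangle_\sigma.$$
By the Cauchy--Schwarz inequality, $|R|\le\sqrt{DM}$.
When $(\xi,u)=(X(t),u_X(t))$ for some $X\in\mathcal A_T$, we write $\beta(t)$, $\Phi(t,\sigma)$, $D(t,\sigma)$, and so on.

The following computation is the starting point for Theorems \ref{thm2.1}--\ref{thm2.3}.

\begin{lemma}\label{lm3.2}
(i) $\Phi'(\sigma)=-D(\sigma)/2$. In particular, $\int_\varepsilon^\infty D\,d\sigma=2\Phi(\varepsilon)$ for $\varepsilon>0$.\\
(ii) Let $X\in\mathcal A_T$ satisfy $\int_0^T\beta(t)dt<\infty$, and let $\sigma(\cdot)$ be a positive $C^1$ function on $[0,T]$.
Then $\Phi(t,\sigma(t))$ is absolutely continuous, and for a.e. $t$,
\begin{equation}\label{3.4}
\frac d{dt}\Phi(t,\sigma(t))=R(t,\sigma(t))-\frac{1+\sigma'(t)}2D(t,\sigma(t)).
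\end{equation}
Moreover, $|R(t,\sigma)|+D(t,\sigma)\le C(1+\beta(t))$, locally uniformly in $\sigma>0$.
\end{lemma}

\begin{proof}
We prove (ii), and write $\rho,s,b,J$ for the functions associated with $(t,\sigma(t))$.
By It\^o's formula, $\rho$ and $\nabla\rho$ are absolutely continuous in $t$ for each $y$, and
$$\partial_t\rho=-\dv(\rho q),\qquad q:=b-\tfrac12(1+\sigma')s.$$
Put $\phi:=(\nabla F)(s)$ and $A:=F(s)-s\cdot\phi$. Then
$$\partial_t(\rho F(s))=A\,\partial_t\rho+\phi\cdot\nabla\partial_t\rho,\qquad \partial_jA=-\sum_is_i\partial_j\phi_i.$$
Let $Z_j:=A\rho q_j+\sum_i\phi_i\partial_i(\rho q_j)$.
Since $\partial_i(\rho q_j)=\rho(s_iq_j+\partial_iq_j)$, the terms containing $s_iq_j\partial_j\phi_i$ cancel in $\dv Z$, and
\begin{equation}\label{3.5}
\partial_t(\rho F(s))+\dv Z=\rho\sum_{i,j}\partial_j\phi_i\,\partial_iq_j.
\end{equation}
As $s$ is a gradient, $\partial_j\phi_i=\sum_k(\partial_i\partial_kF)(s)\partial_ks_j$.
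So the right hand side of (\ref{3.5}) has integral $\langle q,s\rangle_\sigma$, which is the right hand side of (\ref{3.4}).

It remains to justify the integration of (\ref{3.5}).
Each derivative of $g_\sigma$ is a polynomial times $g_\sigma$.
Hence, for a multi--index $\nu$, the ratios $\partial^\nu\rho/\rho$ and $\partial^\nu J/\rho$ at $\Xi(\sigma)$ are the conditional expectations of $\pi(\hat W(\sigma))$ and $u\,\pi(\hat W(\sigma))$, for a polynomial $\pi$.
Locally uniformly in $\sigma$, the ratios of the first kind have bounded moments of all orders, and those of the second kind have $L^p$ norm at most $C\beta(t)$.
Every term in $Z$ and in (\ref{3.5}) is bounded by $\rho$ times a polynomial in ratios of the first kind, times at most one ratio of the second kind.
So all these terms have $L^1(dy)$ norm at most $C(1+\beta(t))$.
In particular, $\int\dv Z\,dy=0$, and Fubini's theorem applies.

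For (i), repeat the computation with $\partial_\sigma\rho=-\dv(\rho q)$ and $q=-s/2$, and note that $\Phi(\infty)=0$.
\end{proof}

The next lemma is the key estimate.
It bounds a quantity containing $\nabla b_\sigma$ by the $L^p$ norm of $u$ alone.

\begin{lemma}\label{lm3.3}
For every $\varepsilon>0$,
\begin{equation}\label{3.6}
\int_\varepsilon^\infty M\,d\sigma\le\frac{c_p^2}2\Phi(\varepsilon)^{1-2/p}\beta^2,\qquad
\int_\varepsilon^\infty|R|\,d\sigma\le c_p\Phi(\varepsilon)^{1-1/p}\beta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G_\sigma$ be generated by $\{\Xi(r):r\ge\sigma\}$.
The increments of $\hat W$ after time $\sigma$ are independent of $\xi$, $u$, and $\{\hat W(r):r\le\sigma\}$.
Also, $E[\hat W(\varepsilon)/\varepsilon\,|\,\xi,\hat W(\sigma)]=\hat W(\sigma)/\sigma$ for $\sigma\ge\varepsilon$.
Hence, by (\ref{3.1}), for $\sigma\ge\varepsilon$,
$$N(\sigma):=b_\sigma(\Xi(\sigma))=E[u\,|\,\mathcal G_\sigma],\qquad
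L(\sigma):=s_\sigma(\Xi(\sigma))=-E[\hat W(\varepsilon)/\varepsilon\,|\,\mathcal G_\sigma].$$
Both processes are martingales as $\sigma$ decreases.

Take $\Sigma=\sigma_0>\sigma_1>\cdots>\sigma_n=\varepsilon$, and put $N_k:=N(\sigma_k)$ and $A_k:=\max_{j\le k}|L(\sigma_j)|^{p-2}$.
The sequence $A_k$ is adapted and nondecreasing.
By the martingale property and summation by parts,
$$E\left[\sum_{k<n}A_k|N_{k+1}-N_k|^2\right]=E\left[\sum_{k<n}A_k(|N_{k+1}|^2-|N_k|^2)\right]\le E[A_n|N_n|^2].$$
By H\"older's and Doob's inequalities, the last expression is at most
\begin{equation}\label{3.7}
\{p/(p-1)\}^{p-2}\Phi(\varepsilon)^{1-2/p}\beta^2.
\end{equation}

On $[\varepsilon,\Sigma]$, the process $N$ is a smooth function of $(\sigma,\Xi(\sigma))$.
By It\^o's formula, its quadratic variation is $\int|\nabla b_\sigma(\Xi(\sigma))|^2d\sigma$.
As $L$ is continuous, when the mesh tends to zero,
$$\sum_{k<n}|L(\sigma_k)|^{p-2}|N_{k+1}-N_k|^2\to\int_\varepsilon^\Sigma|L(\sigma)|^{p-2}|\nabla b_\sigma(\Xi(\sigma))|^2d\sigma$$
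in probability.
By Fatou's lemma, the expectation of this limit is at most (\ref{3.7}).
Let $\Sigma\to\infty$ and use (\ref{3.3}).
Since $p(p-1)\{p/(p-1)\}^{p-2}=c_p^2/2$, this proves the first inequality.
The second follows from it, from $|R|\le\sqrt{DM}$, and from Lemma \ref{lm3.2}, (i).
\end{proof}

For Theorem \ref{thm2.3}, we need an estimate of the terminal distribution at each scale separately.

\begin{lemma}\label{lm3.4}
Let $X\in\mathcal A_T$ satisfy $\int_0^T\beta(t)^2dt<\infty$. Then for every $\sigma>0$,
\begin{equation}\label{3.8}
I_p(P^{X(T)}*g_\sigma)^{2/p}\le C_p\left\{\frac d{\sigma+T}+\int_0^T\frac{\beta(t)^2}{\sigma+T-t}dt\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(t):=\sigma+T-t$, $\varepsilon:=\sigma/2$, and
$$y(t):=\int_0^{1/2}\theta^{p/2}\Phi(t,\varepsilon+\theta\ell(t))d\theta>0.$$
For $\theta\le1/2$, Lemma \ref{lm3.2} shows that the $t$--derivative of $\Phi(t,\varepsilon+\theta\ell(t))$ is at most $R-D/4\le M$.
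Write $\theta^{p/2}=(p/2)\int_0^\theta r^{p/2-1}dr$, and use Lemma \ref{lm3.3} and then H\"older's inequality:
\begin{eqnarray*}
y'(t)&\le&\frac p2\int_0^{1/2}r^{p/2-1}\int_r^{1/2}M(t,\varepsilon+\theta\ell(t))d\theta\,dr\\
&\le&\frac{pc_p^2}4\frac{\beta(t)^2}{\ell(t)}\int_0^{1/2}\left\{r^{p/2}\Phi(t,\varepsilon+r\ell(t))\right\}^{1-2/p}dr
\ \le\ \frac{pc_p^2}4\frac{\beta(t)^2}{\ell(t)}y(t)^{1-2/p}.
\end{eqnarray*}
Therefore
$$y(T)^{2/p}\le y(0)^{2/p}+\frac{c_p^2}2\int_0^T\frac{\beta(t)^2}{\ell(t)}dt.$$
By Lemma \ref{lm3.1}, (i), $y(0)\le(\sigma+T)^{-p/2}E[|G|^p]$ and $y(T)\ge\Phi(T,\sigma)\int_0^{1/2}\theta^{p/2}d\theta$.
\end{proof}

The next two lemmas are used only for $p<2$. Let
$$\psi(a):=a^2/(1+a),\quad a\ge0.$$
This function is convex and increasing, and $\frac12\min(a,a^2)\le\psi(a)\le\min(a,a^2)$.

\begin{lemma}\label{lm3.5}
For $X\in\mathcal A_T$ and $\lambda>0$, there is $\tilde X\in\mathcal A_T$ on the same space, with $\tilde X(0)=X(0)$ and with bounded drift $\tilde u$, such that
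\begin{equation}\label{3.9}
\int_0^TP(\tilde X(t)\ne X(t))dt+\lambda^{-2}E\left[\int_0^T|\tilde u|^2dt\right]\le C_dE\left[\int_0^T\psi(|u_X|/\lambda)dt\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $u':=u_X1_{\{|u_X|\le\lambda\}}$ and $u'':=u_X-u'$.
Let $a$ be the positive or the negative part of a coordinate of $u''$, and put
$$A(t):=\int_0^ta(r)dr,\qquad \tilde A(t):=\inf_{0\le r\le t}\{A(r)+\lambda(t-r)\}.$$
Then $\tilde A$ is adapted, nondecreasing, and $\lambda$--Lipschitz, with $\tilde A(0)=0$ and $\tilde A\le A$.
On the open set $\{\tilde A<A\}$, the infimum is not attained near $r=t$, and so $\tilde A'=\lambda$ there. Hence
$$|\{t\le T:\tilde A(t)\ne A(t)\}|\le A(T)/\lambda,\qquad \int_0^T\tilde A'(t)^2dt\le\lambda A(T).$$
Define $\tilde X$ by replacing each of the $2d$ functions $a$ in the drift by the left derivative of the corresponding $\tilde A$, keeping $u'$ and $W$ unchanged.
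Then (\ref{3.9}) follows from $\lambda^{-2}|u'|^2+\lambda^{-1}|u''|\le2\psi(|u_X|/\lambda)$.
\end{proof}

For $r>0$ and $(t_0,x_0)\in\R^{1+d}$, consider the cubes
\begin{equation}\label{3.10}
Q:=(t_0,t_0+r^2)\times(x_0+(0,r)^d),\qquad Q^*:=(t_0-r^2,t_0+r^2)\times(x_0+(-r,2r)^d).
\end{equation}

\begin{lemma}\label{lm3.6}
Let $\lambda:=1/r$. Suppose that $\rho$ is positive and bounded on $Q^*$ and is $C^1$ in $x$.
Suppose also that $b\rho\in L^q(Q^*)$ for some $q>1$, and that $\partial_t\rho=\frac12\triangle\rho-\dv(b\rho)$ in $Q^*$.
Let $\sqrt\kappa$ be the mean of $\sqrt\rho$ over $Q^*$, and let
$$e(Q):=\int_{Q^*}\left\{(\sqrt\rho-\sqrt\kappa)^2+\psi(|b|/\lambda)\rho\right\}dtdx.$$
Then there are constants $C_0,C$, depending only on $d$, such that
\begin{equation}\label{3.11}
\int_{Q\cap\{|\nabla\rho|>C_0\lambda\rho\}}\rho\,dtdx\le Ce(Q).
\end{equation}
\end{lemma}

\begin{proof}
Write $e:=e(Q)$. We have $\int_{Q^*}\rho\le\kappa|Q^*|+e$, which proves (\ref{3.11}) if $e\ge\kappa|Q^*|$.
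We may therefore assume that $e<\kappa|Q^*|$. Then
$$\int_{Q^*}\rho\le2\kappa|Q^*|,\qquad \int_{Q^*}|b|\rho\le\lambda\int_{Q^*}\rho+2\lambda e\le4\lambda\kappa|Q^*|.$$
Let $\mathcal N$ be the subset of $Q^*$ where $\rho\notin[\kappa/4,4\kappa]$.
On this set $\rho\le4(\sqrt\rho-\sqrt\kappa)^2$, and so $\int_{\mathcal N}\rho\le4e$.

Write $b\rho1_{Q^*}=J_1+J_2$, where $J_1$ is the restriction of $b\rho$ to $(Q^*\setminus\mathcal N)\cap\{|b|\le\lambda\}$. Then
$$\|J_1\|_2^2\le8\kappa\lambda^2e,\qquad \|J_2\|_1\le\int_{Q^*\cap\{|b|>\lambda\}}|b|\rho+\lambda\int_{\mathcal N}\rho\le6\lambda e.$$
Let $w_i$ be associated with $J_i$ as in (F2).
Then $h:=\rho-w_1-w_2$ solves the heat equation in $Q^*$. Moreover,
$$\|w_1+w_2\|_{L^1(Q^*)}\le\int_0^{2r^2}\|\nabla g_\tau\|_1d\tau\int_{Q^*}|b|\rho\lesssim\kappa|Q^*|.$$
Thus the mean of $|h|$ over $Q^*$ is at most $C\kappa$.
The interior gradient estimate for the heat equation gives $|\nabla h|\le C_1\lambda\kappa$ on $Q$.

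Put $C_0:=4(C_1+2)$.
At almost every point of $Q\setminus\mathcal N$ where $|\nabla\rho|>C_0\lambda\rho$, one of $|\nabla w_1|,|\nabla w_2|$ exceeds $\lambda\kappa$.
By (F2), the set of these points has Lebesgue measure at most
$$C\left\{\frac{\|J_1\|_2^2}{(\lambda\kappa)^2}+\frac{\|J_2\|_1}{\lambda\kappa}\right\}\lesssim\frac e\kappa.$$
Since $\rho\le4\kappa$ on this set and $\int_{\mathcal N}\rho\le4e$, (\ref{3.11}) follows.
\end{proof}

The last lemma collects what we need about the Langevin dynamics.
From now on, we drop the superscript $m$ from $K^m$ and $v^m$.

\begin{lemma}\label{lm3.7}
For $m\ge0$ and $\tau>0$,
\begin{equation}\label{3.12}
\frac{\tau K(\tau)^2}3\le v(\tau)\le\tau K(\tau)^2,\qquad v(2\tau)\le8v(\tau),\qquad\int_0^1K(r)dr\ge\frac{K(1)}2.
\end{equation}
If $(X,Y)$ solves (\ref{1.4}) or (\ref{1.5}), then $\eta(t):=X(t)+K(1-t)Y(t)$ satisfies
\begin{equation}\label{3.13}
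d\eta(t)=K(1-t)\{u(t)dt+dW(t)\},\qquad \eta(1)=X(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $K$ is nonnegative, nondecreasing, and concave.
Hence $(r/\tau)K(\tau)\le K(r)\le K(\tau)$ for $r\le\tau$, which gives (\ref{3.12}).
For $m>0$, (\ref{3.13}) follows from $mK'=1-\gamma K$ and $K(0)=0$.
For $m=0$, it is (\ref{1.5}).
\end{proof}

\section{Proofs of main results}\label{sec:4}

In the proofs of Theorems \ref{thm2.1}--\ref{thm2.2}, we may assume that $E\int_0^T|u_X|^pdt<\infty$.
We treat $p\ge2$ first, because the case $p=2$ is used for $p<2$.

\begin{proof}[Proof of Theorem \ref{thm2.1} for $p\ge2$]
Fix $\varepsilon>0$, and put $\theta:=1/(2p)$ and
$$\Psi(t):=\int_\varepsilon^{\varepsilon+\theta t}\Phi(t,\sigma)d\sigma,\qquad \chi(t):=\min(1,t/\delta)^{p/2}.$$
By Lemma \ref{lm3.2}, $\Psi$ is absolutely continuous. By Lemmas \ref{lm3.2}--\ref{lm3.3},
\begin{eqnarray*}
\Psi'(t)&=&\theta\Phi(t,\varepsilon+\theta t)+\int_\varepsilon^{\varepsilon+\theta t}\left(R-\frac D2\right)d\sigma\\
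&\le&2\Phi(t,\varepsilon+\theta t)-\Phi(t,\varepsilon)+c_p\Phi(t,\varepsilon)^{1-1/p}\beta(t).
\end{eqnarray*}
By Young's inequality, the last term is at most $\Phi(t,\varepsilon)/4+C_p\beta(t)^p$.
Since $t\chi'\le p\chi/2$ and $\Psi(t)\le\theta t\Phi(t,\varepsilon)$, we also have $\chi'\Psi\le\chi\Phi(t,\varepsilon)/4$.
As $\int_0^T(\chi\Psi)'dt\ge0$, Lemma \ref{lm3.1}, (i) gives
$$\frac12\int_0^T\chi(t)\Phi(t,\varepsilon)dt\le C_p\int_0^T\beta(t)^pdt+2\theta^{-p/2}E[|G|^p]\int_0^T\chi(t)t^{-p/2}dt.$$
Here $\chi(t)t^{-p/2}=\max(t,\delta)^{-p/2}$.
Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

For $p<2$, we estimate the distribution function of the score.
The errors made by ignoring the variation of $\rho$ on small cubes are paid for by the regularity of $\sqrt\rho$.

\begin{proof}[Proof of Theorem \ref{thm2.1} for $1<p<2$]
All constants depend only on $p$ and $d$.
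We show that
$$\int_0^TI_p(P_t)dt\lesssim E\left[\int_0^T|u_X|^pdt\right]+T^{1-p/2},$$
which implies (\ref{2.1}).
By Brownian scaling, we may take $T=1$.
Extend $X$ to $[0,2]$ with zero drift on $(1,2]$.
By Lemma \ref{lm3.1}, (i), we may also add an independent Gaussian vector of small variance to $X(0)$.
Then $X(t)$ has a bounded positive density $\rho(t,x)$, smooth in $x$.
With $b(t,x):=E[u_X(t)|X(t)=x]$, we have
$$\partial_t\rho=\tfrac12\triangle\rho-\dv(b\rho),\qquad b\rho\in L^p((0,2)\times\R^d).$$
Fix $\lambda\ge1$, and put $r:=1/\lambda$ and
$$\Theta(\lambda):=E\left[\int_0^1\psi(|u_X|/\lambda)dt\right]+\frac{1+\log\lambda}{\lambda^2}.$$

We first prove that for $0\le\tau\le2r^2$ and $|h|\le3\sqrt d\,r$,
\begin{equation}\label{4.1}
\int\|\sqrt\rho(t+\tau,\cdot+h)-\sqrt\rho(t,\cdot)\|_2^2\,1_{\{r^2<t,\ t+\tau<2\}}dt\lesssim\Theta(\lambda).
\end{equation}
Take $\tilde X$ from Lemma \ref{lm3.5} on $[0,2]$, and let $\tilde P_t=\tilde\rho_tdx$ be the law of $\tilde X(t)$. Since
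$$\|\sqrt{\rho(t,\cdot)}-\sqrt{\tilde\rho_t}\|_2^2\le\|\rho(t,\cdot)-\tilde\rho_t\|_1\le2P(\tilde X(t)\ne X(t)),$$
it suffices by (\ref{3.9}) to prove (\ref{4.1}) for $\tilde\rho$. We use the three bounds
\begin{eqnarray*}
\|\sqrt{\tilde\rho_{t+\tau}}(\cdot+h)-\sqrt{\tilde\rho_{t+\tau}}\|_2^2&\le&|h|^2I_2(\tilde P_{t+\tau})/4,\\
\|\sqrt{\tilde\rho_{t+\tau}}-\sqrt{\tilde\rho_t*g_\tau}\|_2^2&\le&\frac12E\left[\int_t^{t+\tau}|\tilde u(t')|^2dt'\right],\\
\|\sqrt{\tilde\rho_t*g_\tau}-\sqrt{\tilde\rho_t}\|_2^2&\le&d\,\tau I_2(\tilde P_t)/4.
\end{eqnarray*}
The first follows from (\ref{1.2}), and the third from Lemma \ref{lm3.1}, (ii).
The second holds because the squared Hellinger distance is at most the relative entropy, which is bounded as stated by Girsanov's theorem.
The case $p=2$ of the theorem and (\ref{3.9}) give
$$\int_{r^2}^2I_2(\tilde P_t)dt+E\left[\int_0^2|\tilde u|^2dt\right]\lesssim\lambda^2\Theta(\lambda).$$
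Integrating the three bounds in $t$ proves (\ref{4.1}).

Next, let $Q$ range over the cubes (\ref{3.10}) with $x_0\in r\mathbb Z^d$, $t_0\in r^2\mathbb Z$, and $2r^2\le t_0<1$.
They cover $(2r^2,1)\times\R^d$ up to a null set.
The cubes $Q^*$ lie in $(r^2,2)\times\R^d$ and have bounded overlap.
For each of them,
$$\int_{Q^*}(\sqrt\rho-\sqrt\kappa)^2\le\frac1{|Q^*|}\int_{Q^*}\int_{Q^*}|\sqrt\rho(z')-\sqrt\rho(z)|^2dzdz'.$$
By symmetry, we may restrict to $z'-z=(\tau,h)$ with $\tau\ge0$, at the cost of a factor $2$.
These $(\tau,h)$ satisfy the conditions of (\ref{4.1}) and range over a set of measure at most $C|Q^*|$.
So (\ref{4.1}), together with Jensen's inequality for $\psi$, gives $\sum_Qe(Q)\lesssim\Theta(\lambda)$.

By Lemma \ref{lm3.6}, and since the time interval $(0,2r^2)$ carries mass $2r^2$,
$$\int_0^1\!\!\int_{\R^d}1_{\{|\nabla\rho|>C_0\lambda\rho\}}\rho\,dxdt\lesssim\Theta(\lambda),\qquad\lambda\ge1.$$
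For $1<p<2$, we have $\int_0^\infty\lambda^{p-1}\psi(a/\lambda)d\lambda=C_pa^p$ with $C_p<\infty$, and $\lambda^{p-3}(1+\log\lambda)$ is integrable on $(1,\infty)$. Therefore
$$\int_0^1I_p(P_t)dt\lesssim1+\int_1^\infty\lambda^{p-1}\Theta(\lambda)d\lambda\lesssim1+E\left[\int_0^1|u_X|^pdt\right].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Integrate (\ref{3.4}), with $\sigma$ constant, over $t\in[0,T]$ and $\sigma\in[\varepsilon,\infty)$.
All the integrals converge absolutely, by Lemmas \ref{lm3.1}--\ref{lm3.3} and since $p>2$. We obtain
$$\int_\varepsilon^\infty\Phi(T,\sigma)d\sigma+\int_0^T\Phi(t,\varepsilon)dt\le\int_\varepsilon^\infty\Phi(0,\sigma)d\sigma+c_p\int_0^T\Phi(t,\varepsilon)^{1-1/p}\beta(t)dt.$$
Apply $c_p\Phi^{1-1/p}\beta\le(1-1/p)\Phi+c_p^p\beta^p/p$, multiply by $p$, and let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co2.1}]
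By (F1), for each $T>0$ there is $X\in\mathcal A_T$ with $P^{X(t)}=P$ and $u_X(t)=b(X(t))$.

If $p\ge2$, then $\Phi$, $D$, and $R$ do not depend on $t$, and (\ref{3.4}) gives $R=D/2$.
Integrating over $\sigma\ge\varepsilon$ and using Lemma \ref{lm3.3}, we get
$$\Phi(\varepsilon)\le c_p\Phi(\varepsilon)^{1-1/p}\|b\|_{L^p(P)}.$$
Divide by $\Phi(\varepsilon)^{1-1/p}$ and let $\varepsilon\downarrow0$.

If $p<2$, apply (\ref{2.1}) with $\delta=T/2$, divide by $T$, and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co2.2}]
When $\int_0^1I_p(P_t)dt<\infty$, let $s(t,\cdot)$ be the score of $P_t$.
The equation $\partial_tP_t=\frac12\triangle P_t-\dv(bP_t)$ is then the continuity equation with velocity $q=b-s/2$.

Suppose that the left hand side is finite, and let $X$ be admissible for ${\bf V}_p({\bf P})$ with finite cost.
Theorem \ref{thm2.2}, or Theorem \ref{thm2.1} with $\delta\downarrow0$ if $p<2$, bounds $\int_0^1I_p(P_t)dt$ and, for $p>2$, $S_p(P_1)$.
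The choice $b(t,x)=E[u_X(t)|X(t)=x]$ and Jensen's inequality then bound ${\bf T}_p({\bf P})$.

Conversely, given $q$, put $b:=q+s/2$ and apply (F1).
\end{proof}

In Theorem \ref{thm2.3}, the lower bound comes from Lemma \ref{lm3.4} after a time change.
For the upper bound, we run the heat flow backward from the target and add a control that is constant in time.

\begin{proof}[Proof of Theorem \ref{thm2.3}]
We abbreviate $V_p^m(B,P_0;P_1)$, $T_p^m(B,P_0;P_1)$, and $S_p^m(P_1)$ to $V$, $T$, and $S$.
All constants depend only on $p$.

We first prove the lower bound.
Let $(X,Y,u)$ be admissible with finite cost, and put $\beta(t):=\|u(t)\|_p$.
By (\ref{3.13}),
$$X(1)-X(0)-K(1)Y(0)=\int_0^1K(1-t)\{u(t)dt+dW(t)\}.$$
Since $K$ is nondecreasing and $v(1)\le K(1)^2$, this gives
\begin{equation}\label{4.2}
T^{1/p}\le\|\beta\|_{L^p(0,1)}+\|G\|_p.
\end{equation}

Run $\eta$ with the new time $\tilde t=v(1)-v(1-t)$.
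The resulting process belongs to $\mathcal A_{v(1)}$, has terminal law $P_1$, and has drift $u(t)/K(1-t)$.
The $L^p$ norm $\tilde\beta$ of this drift satisfies $\tilde\beta(\tilde t)^2d\tilde t=\beta(t)^2dt$.
Lemma \ref{lm3.4} with $\sigma=v(\tau)$ thus gives
$$I_p(P_1*g_{v(\tau)})^{2/p}\lesssim\frac d{v(1)}+\int_0^1\frac{\beta(1-r)^2}{v(\tau)+v(r)}dr.$$
By (\ref{3.12}), $v(\tau)+v(r)\ge\max(\tau,r)K(\tau)^2/3$, and $v(1)\ge K(\tau)^2/3$ for $\tau\le1$. Hence
$$K(\tau)^2I_p(P_1*g_{v(\tau)})^{2/p}\lesssim d+\int_0^1\frac{\beta(1-r)^2}{\max(\tau,r)}dr,\qquad0<\tau\le1.$$
Take the norm in $L^{p/2}(0,1)$ and use (F3) with $q=p/2>1$.
We obtain $S\lesssim d^{p/2}+\int_0^1\beta^pdt$.
Together with (\ref{4.2}), this proves that $T+S\lesssim V+d^{p/2}$.

We now prove the upper bound, assuming that $T$ and $S$ are finite.
Let $\xi$ have law $P_1$, and put
$$\hat\eta(t):=\xi+\hat W(v(1-t)),\quad0\le t\le1.$$
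In the filtration generated by $\xi$ and $\hat\eta$, this is a time--changed Brownian bridge ending at $\xi$.
Its drift $-K(1-t)^2\hat W(v(1-t))/v(1-t)$ is integrable with respect to $dtdP$.
Project this drift on the filtration of $\hat\eta$ alone.
By (\ref{3.1}) and L\'evy's theorem, there is a Brownian motion $W$ for that filtration such that
$$d\hat\eta(t)=K(1-t)\{\hat u(t)dt+dW(t)\},\qquad \hat u(t):=K(1-t)s_{v(1-t)}(\hat\eta(t)).$$
By the definition of $S$, we have $E\int_0^1|\hat u|^pdt=S$.

Let $\varepsilon>0$. Choose a nearly optimal triple $(\xi_0,\zeta,\xi_1)$ for $T$, and add to $\xi_1$ an independent Gaussian vector with density $g_{v(1)}$.
The sum has the law of $\hat\eta(0)$.
Hence we can construct $X(0)$ and $Y(0)$, as functions of $\hat\eta(0)$ and of an independent random variable, such that $P^{X(0)}=P_0$, $P^{Y(0)}\in B$, and
$$\Delta:=\hat\eta(0)-X(0)-K(1)Y(0)\quad\hbox{satisfies}\quad\|\Delta\|_p\le K(1)(T^{1/p}+\varepsilon+\|G\|_p).$$
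Adjoin the independent variable to the filtration at time $0$, so that $W$ remains a Brownian motion.
Solve the linear equation (\ref{1.4}), or (\ref{1.5}), with these initial data and with
$$u(t):=\hat u(t)+\Delta\Big/\int_0^1K(r)dr.$$
By (\ref{3.13}),
$$X(1)=X(0)+K(1)Y(0)+\Delta+\hat\eta(1)-\hat\eta(0)=\xi.$$
Thus $u$ is admissible. By (\ref{3.12}), and letting $\varepsilon\downarrow0$,
$$V^{1/p}\le S^{1/p}+2T^{1/p}+2\|G\|_p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
If $P=f^pdx$, then the inequality $\lesssim$ in (\ref{2.6}) follows from Lemma \ref{lm3.1}, (iii) and $K(\tau)^2\le3v(\tau)/\tau$.

Conversely, suppose that $S:=S_p^m(P)$ is finite, and put
$$a(\tau):=v(\tau)^{1/2}I_p(P*g_{v(\tau)})^{1/p},\qquad a^*(\tau):=\sum_{j\ge0}a(2^{-j}\tau).$$
By (\ref{3.12}) and a change of variable,
$$\int_0^1\tau^{-p/2}a(2^{-j}\tau)^pd\tau\le2^{-j(p/2-1)}S.$$
Since $p>2$, Minkowski's inequality gives
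\begin{equation}\label{4.3}
\int_0^1\tau^{-p/2}a^*(\tau)^pd\tau\lesssim S.
\end{equation}

Fix $\tau$ with $a^*(\tau)<\infty$, and let $f^{(j)}$ be the $p$th root of the density of $P*g_{v(2^{-j}\tau)}$.
Apply Lemma \ref{lm3.1}, (ii) to this measure. Since $v(2r)\le8v(r)$, we get
$$\|f^{(j-1)}-f^{(j)}\|_p\lesssim a(2^{-j}\tau),\quad j\ge1,\qquad \omega_p(f^{(0)};v(\tau))^{1/p}\lesssim a(\tau).$$
Thus $f^{(j)}$ converges in $L^p$ to some $f\ge0$.
Its $p$th power converges in $L^1$, and so $P=f^pdx$. Finally,
$$\omega_p(f;v(\tau))^{1/p}\le2\|f-f^{(0)}\|_p+\omega_p(f^{(0)};v(\tau))^{1/p}\lesssim a^*(\tau),$$
and (\ref{4.3}) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co2.3}]
By Theorems \ref{thm2.3}--\ref{thm2.4}, it remains to decide when the integral in (\ref{2.6}) is finite for $f=\rho_1^{1/p}$.
This integral equals
$$\int_{\R^d}\|f(\cdot+h)-f\|_p^p\,k(h)dh,\qquad k(h):=\int_0^1\tau^{-p/2}g_{v(\tau)}(h)d\tau.$$
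Let $n:=1$ if $m=0$, and $n:=3$ if $m>0$.
Then $c\tau^n\le v(\tau)\le C\tau^n$ on $(0,1]$, with positive constants depending on $m$ and $\gamma$.
So $g_{v(\tau)}$ lies between constant multiples of $g_{c\tau^n}$ and $g_{C\tau^n}$.
The substitution $\tau=|h|^{2/n}t$ gives
$$k(h)\asymp|h|^{-d-(p-2)/n},\qquad0<|h|\le1.$$
The function $k$ is integrable on $\{|h|>1\}$, and $\|f\|_p=1$.
Hence the integral is finite exactly when $f\in W^{\alpha,p}(\R^d)$ with $\alpha p=(p-2)/n$.
\end{proof}

\end{document}
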